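\documentclass[12pt,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\CO}{{\cal O}}
\newcommand{\Sy}{\mathsf{S}}
\def\Tr{\textrm{Tr}}
\allowdisplaybreaks

\begin{document}

\title{Free fermions are the exception among extremal chiral ring sectors in AdS/CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extremal chiral ring states are the multitraces of one composite field, of R-charge $R$, in the field theory dual to $AdS_5\times X$. It has been conjectured that their Schur basis is orthogonal and that they are generalized free fermions. This paper classifies, to all orders in $1/N$, the inner products for which the Schur basis is orthogonal and large $N$ counting holds. Free fermions are the linear members of a much larger family, but they reproduce the planar extremal correlators of every member. The two and three point functions of mesonic chiral operators are then computed in supergravity for every smooth Sasaki-Einstein manifold $X$. A monotonicity theorem for Calabi-Yau cones shows that the normalized extremal three point coefficients lie between $R^2\,\mathrm{Vol}(X)/\pi^3$ and the conjectured value $R$. They equal $R$, and the Schur basis is orthogonal at leading order, if and only if $X$ is a quotient of the round sphere. In the Klebanov-Witten theory the two Young diagram states with two boxes have normalized overlap $-11/501$.
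\end{abstract}

\maketitle

\section{Introduction}

The half BPS sector of ${\cal N}=4$ SYM has an orthogonal basis labeled by Young diagrams \cite{CJR}. The norm of a diagram is a product over its boxes. This identifies the sector with a system of free fermions \cite{Toy}, whose droplets reappear in the dual geometries \cite{LLM}.

Berenstein proposed that this structure survives in interacting ${\cal N}=1$ theories dual to $AdS_5\times X$, for the chiral ring states that extremize an additional $U(1)$ charge \cite{Ber}. These are multitraces of one composite field $\tilde Z$. Assuming that the Young diagram states are orthogonal, he computed their norms to order $1/N$ for up to four boxes and outlined an argument for general diagrams. The resulting three point functions are those of ${\cal N}=4$ SYM times a constant $\eta$, conjectured to be the R-charge $R$ of $\tilde Z$. Two questions were left open there. Do orthogonality and large $N$ counting force free fermions to all orders? Do the predictions hold in supergravity? The purpose of this paper is to answer both.

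For the first question, it is known from the theory of weighted Hurwitz numbers that products over boxes give a genus expansion \cite{OS,ACEH}. We solve the converse problem and find every set of norms with a genus expansion. The answer resembles a Fermi liquid: the logarithm of the norm is an arbitrary, generally nonlinear, functional of the rescaled diagram. The proof uses the weight filtration on functions of Young diagrams \cite{IO} and their realization as cut-and-join operators \cite{OP,MMN}. Related factorization results for symmetric group characters and higher order free cumulants appear in \cite{Sniady,Borot}.

For the second question, the starting point is the cubic action on $AdS_5\times S^5$ \cite{LMRS}. Extremal correlators are delicate there, because bulk fields correspond to mixtures of single and multiple traces \cite{AF,DFMMR,Aprile}; see \cite{Holguin} for a recent discussion. Skenderis and Taylor showed in low dimension examples that these nonlinear terms are needed to reproduce Coulomb branch expectation values \cite{ST}. We run their argument in reverse and use the Coulomb branch to determine the mixing, for all dimensions and all smooth $X$. Other work beyond the round sphere covers vacua of maximal gauged supergravity \cite{DMS}, twisted sectors of ${\cal N}=2$ orbifolds \cite{Billo}, and two-loop corrections to the Schur basis metric in ABJM theory \cite{Bianchi}. We know of no earlier computation of these correlators on a general Sasaki-Einstein manifold.

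The supergravity answer depends on a single function of the dimension, and we prove that it is monotonic. The analytic tool is the invariant $L^2$ estimate that Berman and Berndtsson used to bound the volume of K\"ahler-Einstein manifolds \cite{BB}. It follows that the conjectured value $\eta=R$ is a sharp upper bound, reached only by quotients of $S^5$.

Section \ref{sec:setup} fixes the notation. Section \ref{sec:all} classifies the norms. Section \ref{sec:sugra} derives the correlators in supergravity and treats the conifold. Section \ref{sec:rigid} proves the bounds for general $X$, and section \ref{sec:disc} describes what remains open. Three technical steps are placed in appendices. The classification and the monotonicity are mathematical theorems. Section \ref{sec:sugra} is a calculation in classical supergravity that assumes the standard holographic dictionary.

\section{Extremal states and large $N$ counting}\label{sec:setup}

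The states are polynomials in $t_n=\Tr\,\tilde Z^n$. The R-charge is normalized to equal the dimension, so $t_n$ has dimension $nR$. We expand in $1/N$ at fixed charge, so trace relations play no role. The vacuum has unit norm, and states of different charge are orthogonal.

Large $N$ counting means, as in \cite{Ber}, that a connected overlap with $\ell\geq3$ traces in total has the form
\begin{equation}
\braket{t_{\mu_1}t_{\mu_2}\cdots}{t_{\nu_1}t_{\nu_2}\cdots}_c=N^{2-\ell}A_{\mu;\nu}\prod_i|t_{\mu_i}|\prod_j|t_{\nu_j}|,\label{eq:count}
\end{equation}
where $A_{\mu;\nu}$ is a formal power series in $N^{-2}$.

Let $\chi_Y$ be the Schur function of the diagram $Y$, and let $h_Y=|\chi_Y|^2$. The content $c$ of a box is its column number minus its row number. The states are generalized free fermions if the $\chi_Y$ are orthogonal and
\begin{equation}
h_Y=\prod_{\text{boxes}}\varrho(c)\label{eq:ff}
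\end{equation}
for some function $\varrho$, which we allow to depend on $N$ in any way. The strong conjecture of \cite{Ber} is $\varrho(c)\propto(1+c/N)^R$.

We define normalized three point coefficients $\eta_{m,n}$ by the leading term of
\begin{equation}
\frac{\braket{t_{m+n}}{t_mt_n}}{|t_{m+n}||t_m||t_n|}\simeq\frac{\eta_{m,n}}{N}\sqrt{mn(m+n)}.\label{eq:etadef}
\end{equation}
The weak prediction of \cite{Ber} is that $\eta_{m,n}$ does not depend on $m,n$. The strong prediction is $\eta_{m,n}=R$.

\section{Orthogonality to all orders in $1/N$}\label{sec:all}

In this section we assume that the $\chi_Y$ are orthogonal, and we scale $\tilde Z$ so that $|t_1|=1$. Define
\begin{equation}
C_k(Y)=\sum_{\text{boxes}}c^k,\qquad \xi_k=N^{-k-2}C_k(Y),\qquad k\geq0.
\end{equation}
Thus $C_0$ is the number of boxes. We give $C_k$ and $\xi_k$ the weight $k+2$. We will prove three statements.

{\em (i) The counting rule \eqref{eq:count} holds if and only if}
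\begin{equation}
\log h_Y=\sum_{g\geq0}N^{2-2g}\,\Phi_g(\xi_0,\xi_1,\xi_2,\dots)\label{eq:main}
\end{equation}
{\em for real formal power series $\Phi_g$ with no constant term.} The $\Phi_g$ are unique. The condition $|t_1|=1$ fixes the coefficient of $\xi_0$ in each of them, and sets it to zero in $\Phi_0$. All other coefficients are arbitrary.

{\em (ii) The states are generalized free fermions if and only if every $\Phi_g$ is linear.}

{\em (iii) Let $\epsilon(x)=\sum_k x^k\,\partial_{\xi_k}\Phi_0(0)$. For any $\Phi_g$, any $\ell\geq1$ and $n=n_1+\dots+n_\ell$,}
\begin{equation}
\braket{t_n}{t_{n_1}\cdots t_{n_\ell}}=\frac{n_1\cdots n_\ell}{N^{\ell-1}}\,\partial_x^{\ell-1}e^{n\epsilon(x)}\Big|_{x=0}+O(N^{-\ell-1}).\label{eq:planar}
\end{equation}

Let us look at the first orders before giving the proof. Equation \eqref{eq:main} reads
\begin{equation}
\log h_Y=\frac{\eta\,C_1}{N}+\frac{\alpha\,C_2+\beta\,C_0(C_0-1)}{N^2}+O(N^{-3}).
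\end{equation}
The first term is the pattern found in \cite{Ber}, now established for all diagrams. The case $\ell=2$ of \eqref{eq:planar} gives $\eta_{m,n}=\eta$. Free fermions can already fail at the next order. They require $h_{(2,1)}h_{(1)}=h_{(2)}h_{(1,1)}$, whereas the ratio of the two sides is $1+2\beta/N^2+\dots$. For example, the norms
\begin{equation}
h_Y=e^{\beta C_0(C_0-1)/N^2}\prod_{\text{boxes}}(1+c/N),\qquad\beta\neq0,
\end{equation}
obey \eqref{eq:count} to all orders and are not of the form \eqref{eq:ff}. They are positive for diagrams with at most $N$ rows and vanish otherwise, so positivity and the trace relations do not exclude them.

\subsection{Operators and their symbols}

Let $(\,,)$ be the inner product in which the $\chi_Y$ are orthonormal. In it, the adjoint of $t_n$ is $n\partial_n$, where $\partial_n=\partial/\partial t_n$. The physical inner product is $\braket{F}{F'}=(F,GF')$, with $G\chi_Y=h_Y\chi_Y$.

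Every charge preserving operator $A$ has a unique normal ordered expansion. Its symbol $\Sy(A)$ is obtained by replacing $t_n\to x_n$ and $n\partial_n\to y_n$. We call each factor $x_n$ or $y_n$ of a monomial a leg. By charge conservation, a nonconstant monomial has at least one leg of each kind. For $E_y=\exp\sum y_nt_n/n$ we have
\begin{equation}
(E_x,AE_y)=e^{\sum x_ny_n/n}\,\Sy(A).\label{eq:symbol}
\end{equation}
Hence the connected overlaps are generated by $\sum x_ny_n/n+\log\Sy(G)$.

Let $\hat C_k$ be the operator with eigenvalue $C_k(Y)$ on $\chi_Y$, and set $\varsigma(u)=2\sinh(u/2)$. For a diagram with rows $Y_1,\dots,Y_L$, summing along each row gives
\begin{equation}
\varsigma(u)\sum_{\text{boxes}}e^{uc}=\sum_{i=1}^L\left(e^{ul_i}-e^{u(1/2-i)}\right),\qquad l_i=Y_i-i+\tfrac12.\label{eq:rows}
\end{equation}
So $C_0,\dots,C_K$ are triangularly related to the first $K+1$ power sums of the $l_i$. For $L\geq K+3$, the polynomials $C_0,\dots,C_K,l_1,l_2$ are therefore algebraically independent.

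The right side of \eqref{eq:rows} is the eigenvalue of a fermion bilinear. Its standard bosonization \cite{OP,BDKS} is
\begin{equation}
\sum_k\frac{u^k}{k!}\Sy(\hat C_k)=\frac{1}{\varsigma(u)^2}\oint\frac{d\zeta}{2\pi i\zeta}\left[\exp\Big(\sum_{n\geq1}\frac{\varsigma(nu)}{n}(x_n\zeta^n+y_n\zeta^{-n})\Big)-1\right].\label{eq:vertex}
\end{equation}
A term with $\ell$ legs carries $u^{\ell-2}$ times an even series in $u$. Thus the monomials of $\Sy(\hat C_k)$ have $k+2,k,k-2,\dots$ legs.

\subsection{The general solution}

The rule \eqref{eq:count} says nothing directly about $|t_n|$, so we determine its form first. From \eqref{eq:vertex},
\begin{equation}
\hat C_1=\frac12\sum_{a,b\geq1}\left[(a+b)t_at_b\partial_{a+b}+ab\,t_{a+b}\partial_a\partial_b\right].
\end{equation}
This operator commutes with $G$, so $\braket{t_n}{\hat C_1(t_{n-1}t_1)}=\braket{\hat C_1t_n}{t_{n-1}t_1}$. Suppose that for $m<n$ the norm $|t_m|$ is a series in $N^{-2}$ starting with $\sqrt m$. Using \eqref{eq:count}, the identity becomes
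\begin{equation}
(n-1)|t_n|^2+N^{-2}a\,|t_n|=n|t_{n-1}|^2+N^{-2}a',
\end{equation}
where $a,a'$ are series in $N^{-2}$. The positive root is a series in $N^{-2}$ starting with $\sqrt n$, which completes the induction.

Call a series in $x,y$ {\em admissible} if it has no constant term, vanishes at $N=\infty$, and has the coefficient of every monomial with $\ell$ legs in $N^{2-\ell}\,\mathbb R[[N^{-2}]]$. The previous paragraph shows that \eqref{eq:count} holds exactly when $\log\Sy(G)$ is admissible. In that case $G=1+O(1/N)$, and we can write
\begin{equation}
G=e^W,\qquad W=\sum_{j\geq1}N^{-j}W_j.
\end{equation}
Appendix \ref{app:graphs} shows that $\log\Sy(e^W)$ is admissible if and only if $\Sy(W)$ is. The problem is now linear. Let ${\cal D}_d$ be the space of real operators that are diagonal on the $\chi_Y$, annihilate the vacuum, and have only monomials with $d,d-2,\dots$ legs. The counting rule is equivalent to $W_j\in{\cal D}_{j+2}$ for all $j$.

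We claim that the nonconstant monomials in the $\hat C_k$ of weights $d,d-2,\dots$ form a basis of ${\cal D}_d$. They belong to ${\cal D}_d$ by \eqref{eq:vertex}, since each Wick contraction removes two legs. They are linearly independent by \eqref{eq:rows}. It remains to bound the dimension.

In $t_1^n=\sum_Y d_Y\chi_Y$, the coefficient $d_Y$ is the dimension of a symmetric group representation and never vanishes. A diagonal operator is therefore determined by its action on the powers of $t_1$. By \eqref{eq:symbol}, it is determined by its symbol at $y_2=y_3=\dots=0$. This restricted symbol is a combination of the monomials $\prod_i(x_{\rho_i}y_1^{\rho_i})$, labeled by partitions $\rho$. Such a monomial has $\sum_i(\rho_i+1)$ legs, which is exactly the weight of $\prod_iC_{\rho_i-1}$. The two counts agree, and the claim follows.

The counting rule thus says that $W_j$ is a polynomial in the $\hat C_k$ with terms of weight $j+2-2g$, $g\geq0$. A monomial of that weight, multiplied by $N^{-j}$, equals $N^{2-2g}$ times the same monomial in the $\xi_k$. This proves (i).

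\subsection{What survives of the free fermions}

If the $\Phi_g$ are linear, \eqref{eq:main} is a sum over boxes and \eqref{eq:ff} holds. Conversely, assume \eqref{eq:ff}. Regard $W_j$ as a polynomial in $C=(C_0,\dots,C_K)$, and let $\mathbf e_a=(1,a,\dots,a^K)$. Take a diagram with $L\geq K+3$ rows of distinct lengths. Let $a,b$ be the contents of the boxes that can be added to its first two rows. Additivity over boxes gives
\begin{equation}
W_j(C+\mathbf e_a+\mathbf e_b)-W_j(C+\mathbf e_a)-W_j(C+\mathbf e_b)+W_j(C)=0.
\end{equation}
By the independence noted below \eqref{eq:rows}, this is an identity in $C,a,b$. The $\mathbf e_b$ span the whole space, so a polynomial that is periodic under all of them is constant. Thus $W_j(C+\mathbf e_a)-W_j(C)$ does not depend on $C$. The first derivatives of $W_j$ are then periodic under all $\mathbf e_a$, and hence constant. This proves (ii).

The overlap in (iii) is automatically connected. By appendix \ref{app:graphs}, its leading term is a sum over trees whose vertices are the parts of $\Sy(W_j)$ with $j+2$ legs. These vertices come from $\Phi_0$, with no contractions among the factors $\hat C_k$. A monomial of degree $d$ in $\Phi_0$ therefore gives vertices with at least $d$ legs of type $x$.

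A tree with $V$ vertices and one external $x$ leg has $V$ legs of type $x$ in all, because each of its $V-1$ edges uses one. So every vertex has exactly one, and only the linear part of $\Phi_0$ contributes. We may then compute with $h_Y=\prod e^{\epsilon(c/N)}$.

Now $t_n=\sum_{b=0}^{n-1}(-1)^b\chi_{(n-b,1^b)}$. The hooks are the exterior powers of the standard representation of $S_n$. On a permutation with cycle lengths $n_i$, the sum of their characters weighted by $(-q)^b$ is therefore $\prod_i(1-q^{n_i})/(1-q)$. It follows that
\begin{equation}
\braket{t_n}{t_{n_1}\cdots t_{n_\ell}}=\frac{\prod_i(1-e^{-n_i\partial_x/N})}{1-e^{-\partial_x/N}}\prod_{j=0}^{n-1}e^{\epsilon(x+j/N)}\bigg|_{x=0}.
\end{equation}
The leading term is \eqref{eq:planar}, which proves (iii).

\section{Chiral ring correlators on $AdS_5\times X$}\label{sec:sugra}

We now drop the assumption of orthogonality and compute. Let $X$ be a smooth, compact, connected Sasaki-Einstein manifold with $R_{ab}=4g_{ab}$. Its cone ${\cal C}$ has metric $dr^2+r^2ds_X^2$. We write $[F]$ for the average of $F$ over $X=\{r=1\}$, and define
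\begin{equation}
v=\frac{\mathrm{Vol}(X)}{\pi^3},\qquad b(\Delta)=\frac{(\Delta+1)(\Delta+2)}{2}.
\end{equation}

A holomorphic function $f$ on ${\cal C}$, homogeneous of degree $\Delta$, corresponds to a single trace chiral operator $\CO_f$ of dimension $\Delta$. In the vacuum with D3-branes at $y_1,\dots,y_N\in{\cal C}$, it takes the value
\begin{equation}
\langle\CO_f\rangle=\sum_{a=1}^Nf(y_a).\label{eq:vev}
\end{equation}
This fixes the multitrace admixtures and the relative normalizations. If some chiral operators with the same charges vanish on all these vacua, we take the representative built from the scalar modes introduced below. No such choice arises in an extremal sector, where a polynomial in the $t_n$ is determined by its values.

We will show that at leading order in $1/N$, and with $\Delta=\Delta_1+\Delta_2$ in the second line,
\begin{align}
\braket{\CO_f}{\CO_{f'}}&=v\,\Delta\,b(\Delta)\,[\bar ff'],\label{eq:2pt}\\
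\braket{\CO_f}{\CO_{f_1}\CO_{f_2}}&=\frac{v^2}{N}\,\Delta\Delta_1\Delta_2\,b(\Delta)\,[\bar ff_1f_2].\label{eq:3pt}
\end{align}

\subsection{The bulk fields}

Let $e_I$ be nonconstant harmonics of definite Reeb charge, with $-\nabla^2e_I=\Delta_I(\Delta_I+4)e_I$ and $[\bar e_Ie_J]=\delta_{IJ}$. The function $f_I=r^{\Delta_I}e_I$ is harmonic on ${\cal C}$. Its Reeb charge is at most $\Delta_I$, with equality exactly when it is holomorphic \cite{EST}. By the Lichnerowicz-Obata theorem $\Delta_I>1$, except for the decoupled free modes on $S^5$, which we leave out. We abbreviate
\begin{equation}
k=\Delta_K,\quad p=\Delta_I,\quad q=\Delta_J,\quad \kappa=\tfrac12(k+p+q),\quad a_K^{IJ}=[e_K\bar e_I\bar e_J].
\end{equation}

The relevant scalars $s_K$ mix the five-form with the internal metric, $\delta g_{ab}=\sum_K2k\,s_K\bar e_K\,g_{ab}$. Their action to cubic order was found for $S^5$ in \cite{LMRS}. Appendix \ref{app:einstein} shows that the result holds on every $X$, with real dimensions in place of integers. It is the following. There are local fields
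\begin{equation}
\sigma_K=s_K-\sum_{I,J}a_K^{IJ}\left({\cal J}\,s_Is_J+{\cal L}\,\nabla s_I\cdot\nabla s_J\right),\label{eq:redef}
\end{equation}
where ${\cal J},{\cal L}$ are rational functions of $k,p,q$. These functions do not depend on $X$ and are regular for $k,p,q>1$. The fields obey\footnote{The sign of $\lambda$ is the one that follows from the action (4.1) of \cite{LMRS}; their equation (3.39) is printed with the opposite sign. The comparison with ${\cal N}=4$ SYM below confirms the sign used here.}
\begin{align}
\left(\Box-k(k-4)\right)\sigma_K&=\sum_{I,J}\lambda\,a_K^{IJ}\sigma_I\sigma_J,\label{eq:eom}\\
\lambda&=-\frac{8\kappa(\kappa^2-1)(\kappa^2-4)(\kappa-k)(\kappa-p)(\kappa-q)}{k(k-1)(k+2)(p+1)(q+1)}.\nonumber
\end{align}
The quadratic action is that of a canonical scalar multiplied by
\begin{equation}
\frac{N^2}{8\pi^2v}\cdot\frac{32k(k-1)(k+2)}{k+1}.\label{eq:kin}
\end{equation}
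The first factor is $1/16\pi G_5$ at unit AdS radius \cite{Gubser}.

Use the AdS metric $r^2dx^2+dr^2/r^2$ and define the boundary operators
\begin{equation}
S_K=2Nk(k+2)\lim_{r\to\infty}r^k\sigma_K.\label{eq:Sdef}
\end{equation}
The boundary limit of a canonical propagator is $(k-1)/(2\pi^2|x|^{2k})$. This includes $1<k<2$, where the alternate boundary condition applies \cite{KW2}. With \eqref{eq:kin} we get
\begin{equation}
\braket{S_K}{S_{K'}}=v\,k\,b(k)\,\delta_{KK'}.\label{eq:Snorm}
\end{equation}

When $k=p+q$, the coupling $\lambda$ vanishes. In the three point function of the $\sigma$ fields at interior points, the vertex integral converges because $k+p+q>4$. Cubic boundary terms fall off like $r^{4-k-p-q}$ and do not contribute. That bulk correlator is therefore zero, and so is its boundary limit:
\begin{equation}
\braket{S_IS_J}{S_K}=0\quad\text{at order }1/N,\qquad k=p+q.\label{eq:sp}
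\end{equation}
The $S_K$ are thus single particle operators in the sense of \cite{AF,Aprile}. It remains to express them in terms of traces.

\subsection{The Coulomb branch fixes the mixing}

The vacuum \eqref{eq:vev} is dual to the metric $H^{-1/2}dx^2+H^{1/2}ds^2_{\cal C}$, where $H$ is a sum of Green's functions on the cone \cite{KW2}. Separation of variables gives, at large $r$,
\begin{equation}
H=\frac{1+\phi}{r^4},\qquad\phi=\sum_I\phi_I\,r^{-\Delta_I}\bar e_I,\qquad\phi_I=\frac{2}{N(\Delta_I+2)}\sum_af_I(y_a).\label{eq:multipole}
\end{equation}
This metric is already in the gauge of \cite{LMRS}. The trace of the internal fluctuation is $\delta g^a_a=5(\sqrt{1+\phi}-1)$. The fractional change in the five-form along $X$ is $\delta F=\phi-r\partial_r\phi/4$. The definition (3.13) of \cite{LMRS} gives
\begin{equation}
s_K=\frac{[e_K(\delta g^a_a+10\,\delta F/k)]}{20(k+2)}=\frac{\phi_K}{4k}r^{-k}-\frac{[e_K\phi^2]}{32(k+2)}+O(\phi^3).
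\end{equation}
At first order the whole solution coincides with the $s$ modes \eqref{eq:linear}, so no other field enters the quadratic sources. Substituting in \eqref{eq:redef}, we find
\begin{equation}
\sigma_K=\frac{\phi_K}{4k}r^{-k}+\sum_{I,J}{\cal B}(k;p,q)\,a_K^{IJ}\,\frac{\phi_I\phi_J}{16pq}\,r^{-p-q}+O(\phi^3).\label{eq:sigmaCB}
\end{equation}
Here ${\cal B}$ is symmetric in $p,q$. By construction it is rational, independent of $X$, and regular for $k,p,q>1$. Equation \eqref{eq:eom} requires
\begin{equation}
(p+q-k)(p+q+k-4)\,{\cal B}=\lambda.
\end{equation}
This holds for all triples that couple on $S^5$. Those fill a lattice inside an open cone, so the equation is an identity of rational functions. We can cancel the factor $p+q-k$ and then set $k=p+q$:
\begin{equation}
{\cal B}(p+q;p,q)=-\frac{2(k+1)pq}{(p+1)(q+1)}.
\end{equation}
Notice that this step evaluates a regular coefficient of a known classical solution. It does not require an analytic continuation of correlators.

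Let $f_K$ be holomorphic. Reeb charge conservation implies that every term of \eqref{eq:sigmaCB} falls at least as fast as $r^{-k}$. The terms that fall exactly this fast contain only holomorphic multipoles. Combining \eqref{eq:vev}, \eqref{eq:Sdef} and \eqref{eq:multipole}, and writing $\CO_I=\CO_{f_I}$, we obtain
\begin{equation}
S_K=\CO_K-\frac{1}{2N}\sum_{\substack{I,J\ \text{holomorphic}\\ p+q=k}}\frac{k\,b(k)}{b(p)b(q)}\,a_K^{IJ}\,\CO_I\CO_J+\dots\label{eq:mix}
\end{equation}
The omitted terms have $j\geq3$ traces and coefficients of order $N^{1-j}$. They do not affect the orders we need.

Equation \eqref{eq:2pt} now follows from \eqref{eq:Snorm}. Taking the overlap of \eqref{eq:mix} with $S_IS_J$ and using \eqref{eq:sp} gives
\begin{equation}
\braket{\CO_I\CO_J}{\CO_K}=\frac{k\,b(k)\,a_K^{IJ}}{N\,b(p)b(q)}\cdot vp\,b(p)\cdot vq\,b(q),
\end{equation}
which is \eqref{eq:3pt}.

\subsection{The sphere and the conifold}

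In an extremal sector $t_n=\CO_{z^n}$, where $z$ is a holomorphic function of degree $R$. From now on we scale $\tilde Z$ so that $\max_X|z|=1$. For real $\Delta\geq0$ define
\begin{equation}
w(\Delta)=vR\,b(\Delta)\,\big[\,|z|^{2\Delta/R}\,\big],\qquad w_n=w(nR).\label{eq:w}
\end{equation}
Equations \eqref{eq:2pt} and \eqref{eq:3pt} become
\begin{equation}
|t_n|^2=n\,w_n,\qquad\eta_{m,n}=vR^2\sqrt{\frac{w_{m+n}}{w_mw_n}}.\label{eq:eta}
\end{equation}
The Schur functions with two boxes are $(t_1^2\pm t_2)/2$. At $N=\infty$ their normalized overlap is
\begin{equation}
\frac{\braket{\chi_{(2)}}{\chi_{(1,1)}}}{|\chi_{(2)}||\chi_{(1,1)}|}=\frac{w_1^2-w_2}{w_1^2+w_2}.\label{eq:overlap}
\end{equation}
This overlap uses only the quadratic action and the linear term of \eqref{eq:mix}.

On $S^5$ we have $v=R=1$ and $[|z|^{2n}]=1/b(n)$. Then $w_n=1$ and $\eta_{m,n}=1$ for all $m,n$. These are the free field values, which are protected in ${\cal N}=4$ SYM \cite{BBP}. This checks the normalization, the sign and the full dependence on the dimensions.

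In the Klebanov-Witten theory \cite{KW1} we have $X=T^{1,1}$, $\tilde Z=B_1A_1$, $v=16/27$ and $R=3/2$. In the usual angles $|z|=\cos(\theta_1/2)\cos(\theta_2/2)$, so $[|z|^{2n}]=(n+1)^{-2}$ and
\begin{equation}
w(\Delta)=1-\frac{1}{(2\Delta+3)^2},\qquad w_1=\frac{35}{36},\qquad w_2=\frac{80}{81}.
\end{equation}
The overlap \eqref{eq:overlap} equals $-11/501$. The coefficients $\eta_{m,n}$ are not constant: $\eta_{1,1}=64\sqrt5/105\simeq1.363$, while $\eta_{m,n}\to4/3$ for large $m,n$. The conjectured value was $3/2$.

\section{Orthogonality in supergravity requires a quotient of the sphere}\label{sec:rigid}

We now show that the conifold is typical. The homogeneous holomorphic functions span the coordinate ring of the affine variety ${\cal C}$ \cite{CS}. Extremality is the following condition on this ring. There is a holomorphic isometry generator $Q$, preserving $r$, whose charges on the ring are nonnegative and whose neutral subring is $\mathbb C[z]$. In the field theory, $Q$ is a multiple of the R-charge minus the charge being maximized. For a toric cone, each edge of the moment cone gives such a sector.

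The result is the following. {\em If $X$ is a quotient $S^5/\Gamma$ of the round sphere, then $w(\Delta)=1$ for all $\Delta$. Otherwise $w$ is strictly increasing, from $w(0)=vR$ to $w(\infty)=1$.}

Inserting $vR\leq w_m,w_n\leq w_{m+n}\leq1$ in \eqref{eq:eta} gives
\begin{equation}
\frac{\mathrm{Vol}(X)}{\pi^3}\,R^2\;\leq\;\eta_{m,n}\;\leq\;R.\label{eq:bounds}
\end{equation}
Both inequalities are equalities for $S^5/\Gamma$. For every other $X$, both are strict for all $m,n$. The lower bound is always the limit as $m,n\to\infty$.

When $X$ is not a quotient of the sphere we also have $w_n>w_1>w_1^n$ for $n\geq2$. So the overlap \eqref{eq:overlap} is strictly negative. In fact orthogonality fails for every number of boxes $n\geq2$. At $N=\infty$, the states $t_1^n$ and $t_n$ are eigenvectors of the Gram operator $G$, with eigenvalues $w_1^n$ and $w_n$. Since $t_1^n$ contains every $\chi_Y$ with $n$ boxes, a $G$ diagonal on these $\chi_Y$ would be a multiple of the identity. This would force $w_n=w_1^n$.

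\subsection{A slice of the cone}

Let $\Sigma=\{z=1\}\subset{\cal C}$. It is a smooth affine surface, transverse to the complexified dilatations, because $r\partial_rz=Rz$. Let $\mathbb T$ be the compact torus generated by $Q$.

The coordinate ring of $\Sigma$ has generators $x_j$ with charges $q_j>0$. The complexified flow $x_j\to e^{q_j\zeta}x_j$ contracts $\Sigma$ to one point $o$ as $\mathrm{Re}\,\zeta\to-\infty$. In particular $\Sigma$ is connected, and every $\mathbb T$-invariant holomorphic function on it is constant.

The function $\psi=\log r^2$ on $\Sigma$ is proper and $\mathbb T$-invariant. It is a potential for the transverse K\"ahler-Einstein metric \cite{Sparks}:
\begin{equation}
g_{i\bar j}=\partial_i\partial_{\bar j}\psi,\qquad R_{i\bar j}=3g_{i\bar j}.
\end{equation}
Along a nontrivial orbit, $\psi$ is a strictly convex function of $\mathrm{Re}\,\zeta$ with a finite limit at $-\infty$. Its derivative is therefore positive. So $o$ is the only critical point and is the minimum, and $\psi(o)=0$ by our normalization of $z$. Invariance and positivity of the charges exclude terms of type $(2,0)$ in the Hessian. Hence $\psi=|x|^2+O(|x|^3)$ in suitable holomorphic coordinates at $o$.

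Radial projection followed by the Reeb flow identifies $\Sigma\times[0,2\pi/R)$ with $X\setminus\{z=0\}$. The volume form is the product one, and $|z|^{2/R}=e^{-\psi}$ on $X$. Set $d\mu=(2/\pi^2)\,d\mathrm{vol}_\Sigma$ and
\begin{equation}
M(\tau)=\int_{\psi<\tau}d\mu,\qquad V(\tau)=\int_{\psi<\tau}e^{3\psi}d\mu.
\end{equation}
These functions are smooth for $\tau>0$ and obey $V'=e^{3\tau}M'$. Both are asymptotic to $\tau^2$ as $\tau\to0$. Equation \eqref{eq:w} becomes
\begin{equation}
w(\Delta)=b(\Delta)\int_0^\infty e^{-\Delta\tau}\,dM(\tau).\label{eq:wM}
\end{equation}

\subsection{Monotonicity}

Appendix \ref{app:L2} proves that
\begin{equation}
\sqrt M\,V'/V\quad\text{is nonincreasing in }\tau.\label{eq:key}
\end{equation}
We combine this with an elementary fact. If $F(0)=K(0)=0$, $K'>0$ and $F'/K'$ is nonincreasing, then $F/K$ is nonincreasing, because it is a running average of $F'/K'$.

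Let $B=M-e^{-3\tau}V$. Then $B'=3e^{-3\tau}V$ and $M=B+B'/3$, and $B\sim\tau^3$ near zero. We compute
\begin{equation}
\frac{(M^{3/2})'}{B'}=\frac{\sqrt M\,V'}{2V},\qquad\frac{(e^\tau B^{1/3})'}{(e^\tau-1)'}=\left(\frac{M^{3/2}}{B}\right)^{2/3}.
\end{equation}
By \eqref{eq:key} and the first equation, $M^{3/2}/B$ is nonincreasing. By the second equation, so is
\begin{equation}
\theta(\tau)=\frac{B(\tau)}{(1-e^{-\tau})^3},\qquad\theta(0^+)=1.
\end{equation}

For $\Delta>0$, two integrations by parts in \eqref{eq:wM} give
\begin{equation}
w(\Delta)=\frac{\Delta(\Delta+1)(\Delta+2)(\Delta+3)}{6}\int_0^\infty e^{-\Delta\tau}(1-e^{-\tau})^3\,\theta(\tau)\,d\tau.
\end{equation}
This is the mean of $\theta$ in a probability distribution, as the Beta integral shows. Therefore $w'(\Delta)=-\mathrm{Cov}(\tau,\theta)\geq0$, with strict inequality unless $\theta\equiv1$. As $\Delta\to\infty$ the distribution concentrates at zero, so $w\to1$. The value $w(0)=vR$ is immediate from \eqref{eq:w}. Finally, appendix \ref{app:L2} shows that $\theta\equiv1$ exactly when $X=S^5/\Gamma$. This completes the proof.

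The endpoint inequality $vR\leq1$ is a volume bound of a known type \cite{BB,Fujita}. For regular $X$ it says that the K\"ahler-Einstein base has $c_1^2\leq9$. The correlator bounds need the monotonic interpolation between the endpoints.

\section{Discussion}\label{sec:disc}

The free fermion proposal has two steps, and we have determined the scope of each. The step from orthogonality to free fermions is correct to order $1/N$. It is also correct for all planar correlators with a single antichiral trace. In general it fails at order $1/N^2$, and \eqref{eq:main} is the complete set of possibilities.

The assumption of orthogonality fails in supergravity, already at $N=\infty$, on every smooth Sasaki-Einstein manifold other than a quotient of the sphere. Equations \eqref{eq:2pt} and \eqref{eq:3pt} replace the conjectured correlators, and they apply to all mesonic chiral operators.

The value $\eta=R$ was supported in \cite{Ber} by the energy of a D-brane far out on the moduli space. That argument fixes the growth $\varrho(c)\sim c^R$ for $c\gg N$. It determines the slope at $c=0$ only if the oscillator algebra does not depend on $N$. For instance, $(1+vR\,c/N)^R$ has the same growth, while its slope is the large charge value $vR^2/N$ found here.

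It was also argued in \cite{Ber} that the Klebanov-Witten conformal manifold has points, outside the supergravity regime, where an enhanced symmetry makes the Schur basis exactly orthogonal. Our calculation does not contradict this. Together, the two statements imply that the normalized chiral ring data vary over the conformal manifold: the overlap \eqref{eq:overlap} goes from $0$ to $-11/501$.

Several problems remain. Section \ref{sec:all} applies at the enhanced symmetry points, but it does not tell us which $\Phi_g$ the dynamics selects there. We have not treated singular $X$, where twisted sectors contribute, or dibaryons. Higher point extremal correlators on a general $X$ would need the higher terms of \eqref{eq:mix}, which we have not computed.

\appendix

\section{Connected graphs}\label{app:graphs}

Let $W=O(1/N)$ preserve charge and annihilate the vacuum. By Wick's theorem, $\Sy(W^n)$ is a sum over graphs with $n$ ordered vertices taken from $\Sy(W)$. Each edge joins a leg $y_m$ to a leg $x_m$ of a vertex to its right, and carries a factor $m$. Write the $1/n!$ in $e^W$ as an integral over ordered times in $[0,1]$. The weights then factorize over connected components, so
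\begin{equation}
\log\Sy(e^W)=\Sy(W)+\sum\left(\text{connected graphs with at least two vertices}\right).\label{eq:linked}
\end{equation}
For given external legs and a given order in $1/N$, the sum is finite. The order bounds the number of vertices, and the external charge bounds the charge present at any time.

Consider a connected graph with $V$ vertices of valences $\ell_i$, with $E$ edges and $\ell$ external legs. It has $L=E-V+1\geq0$ loops, and
\begin{equation}
\sum_i(\ell_i-2)=\ell-2+2L.
\end{equation}
So graphs made from admissible vertices are admissible, and only trees contribute at order $N^{2-\ell}$. In particular, if $\Sy(W)$ is admissible then so is $\log\Sy(e^W)$.

Conversely, suppose that $\log\Sy(e^W)$ is admissible, and that the terms of $\Sy(W)$ of order $N^{-i}$ are admissible for $i<j$. At order $N^{-j}$, the graphs in \eqref{eq:linked} contain only these lower terms, so they are admissible. By subtraction, so is the term of order $N^{-j}$ in $\Sy(W)$. The converse follows by induction on $j$.

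\section{The cubic action on an Einstein manifold}\label{app:einstein}

We check that the derivation in section 3 of \cite{LMRS} uses only $R_{ab}=4g_{ab}$. The metric and five-form do not source the other supergravity fields. On an Einstein manifold the Lichnerowicz operator commutes with traces, divergences and symmetrized gradients. The linearized equations therefore close on the tensors $e$, $\nabla_ae$ and $\nabla_{(a}\nabla_{b)}e$ built from a scalar harmonic, where parentheses denote the symmetric traceless part. Their coefficients depend only on the eigenvalue. The same is true of the quadratic action, since
\begin{equation}
[|\nabla e_K|^2]=k(k+4),\qquad[|\nabla_{(a}\nabla_{b)}e_K|^2]=\tfrac45\,k(k+4)(k-1)(k+5).\label{eq:harmnorm}
\end{equation}

The first order solution has
\begin{equation}
\delta g_{ab}=2k\,s\bar e\,g_{ab},\qquad\delta g_{\mu\nu}=\Big(\frac{4}{k+1}\nabla_{(\mu}\nabla_{\nu)}-\frac{6k}{5}g_{\mu\nu}\Big)s\bar e,\qquad\delta g_{\mu a}=0,\label{eq:linear}
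\end{equation}
and its five-form depends on $X$ only through $\bar e$ and $\nabla_a\bar e$. Because $\delta g_{ab}$ is pure trace, the quadratic sources contain no Weyl tensor of $X$. They have at most two internal derivatives.

Projecting the sources on the three tensors above produces integrals of three harmonics with at most four derivatives. Apart from Laplacians, these are reduced by the identities
\begin{align}
2\nabla f\cdot\nabla g&=\nabla^2(fg)-f\nabla^2g-g\nabla^2f,\nonumber\\
2\nabla^a\nabla^bh\,\nabla_af\nabla_bg&=\nabla f\cdot\nabla(\nabla g\cdot\nabla h)+\nabla g\cdot\nabla(\nabla f\cdot\nabla h)-\nabla h\cdot\nabla(\nabla f\cdot\nabla g),\\
2\nabla^a\nabla^bf\,\nabla_a\nabla_bg&=(\nabla^2-8)(\nabla f\cdot\nabla g)-\nabla\nabla^2f\cdot\nabla g-\nabla f\cdot\nabla\nabla^2g.\nonumber
\end{align}
The first two hold on any manifold. The third is Bochner's formula with $R_{ab}=4g_{ab}$. After integrating by parts, every integral is $a_K^{IJ}$ times a polynomial in $k,p,q$ that does not depend on $X$.

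The coefficients of the quadratic field equation are thus the same rational functions as on $S^5$. Their denominators come from \eqref{eq:harmnorm}, from \eqref{eq:linear}, and from the factor $k+2$ in the definition of $s_K$. None of them vanishes for dimensions above one. The functions ${\cal J}$ and ${\cal L}$, given below equation (3.36) of \cite{LMRS}, are polynomials in these coefficients and the squared masses. They are therefore regular as well.

\section{The $L^2$ estimate and its equality case}\label{app:L2}

We use H\"ormander's theorem in the following form \cite{Demailly}. On a Stein K\"ahler manifold, let $\varphi$ be smooth, with $\Theta_{i\bar j}=\partial_i\partial_{\bar j}\varphi+R_{i\bar j}>0$. If $\omega$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial f=\omega$ has a solution with $\int|f|^2e^{-\varphi}\leq\int|\omega|_\Theta^2\,e^{-\varphi}$, provided the right side is finite.

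Apply this on $\Sigma$ with $\omega=\bar\partial F$, where $F$ and $\varphi$ are real and $\mathbb T$-invariant. Averaging $f$ over $\mathbb T$ does not increase its norm. After averaging, $F-f$ is holomorphic and invariant, hence constant. As in \cite{BB}, we conclude that
\begin{equation}
\mathrm{Var}(F)\leq\mathbb E\,|\bar\partial F|^2_\Theta\label{eq:poincare}
\end{equation}
in the probability measure proportional to $e^{-\varphi}d\mu$.

Let $P=g^{i\bar j}\partial_i\psi\,\partial_{\bar j}\psi$. For a function $K(\psi)$ we have $g^{i\bar j}\partial_i\partial_{\bar j}K=2K'+PK''$. Integrating this over $\Sigma$, for all $K$ that are constant at large $\psi$, gives
\begin{equation}
\frac{d}{d\tau}\int_{\psi<\tau}P\,d\mu=2M(\tau).\label{eq:flux}
\end{equation}

\subsection{Proof of \eqref{eq:key}}

Fix $\delta>0$ and let $\gamma(s)=e^{s/\delta}$. Below, $\gamma$ and its derivatives are evaluated at $\psi-\tau$. Choose
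\begin{equation}
\varphi=\gamma-3\psi,\qquad V_\delta(\tau)=\int_\Sigma e^{-\varphi}d\mu.
\end{equation}
The Einstein equation gives $\Theta_{i\bar j}=\gamma'g_{i\bar j}+\gamma''\partial_i\psi\,\partial_{\bar j}\psi>0$. For $F=\gamma'$ we find $|\bar\partial F|^2_\Theta=(\gamma'')^2P/(\gamma'+\gamma''P)$. Equation \eqref{eq:poincare}, followed by the Cauchy-Schwarz inequality, yields
\begin{equation}
(\log V_\delta)''=\mathrm{Var}(\gamma')-\mathbb E\gamma''\leq-\mathbb E\,\frac{\gamma'}{P+\delta}\leq-\frac{(\mathbb E\gamma')^2}{\mathbb E\,\gamma'(P+\delta)}.\label{eq:chain}
\end{equation}

Integration by parts shows that $V_\delta(\tau)=\int V(\tau+s)\,\gamma'(s)e^{-\gamma(s)}ds$. The kernel is a probability density that concentrates at $s=0$. Away from zero, it and its derivatives are exponentially small in $1/\delta$. It decays doubly exponentially as $s\to+\infty$, while $V(\tau)\leq vRe^{3\tau}$. So for $\tau>0$, $V_\delta$ and its first two derivatives converge to those of $V$.

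Moreover $V_\delta\,\mathbb E\gamma'=V_\delta'$, and $V_\delta\,\mathbb E(\gamma'P)\to2e^{3\tau}M$ by \eqref{eq:flux}. The limit of \eqref{eq:chain} is
\begin{equation}
\left(\frac{V'}{V}\right)'\leq-\frac{(V')^2}{2e^{3\tau}MV}=-\frac{M'}{2M}\,\frac{V'}{V}.
\end{equation}
This is \eqref{eq:key}.

\subsection{The equality case}

Suppose that $\theta\equiv1$. Then $M=B+B'/3=(1-e^{-\tau})^2$. So $\mu$ is a probability measure, in which $u=e^{-\psi}$ has density $2(1-u)$, mean $1/3$ and variance $1/18$. By \eqref{eq:flux},
\begin{equation}
\int u^2P\,d\mu=2\int_0^1u(1-u)^2\,du=\frac16.
\end{equation}
Thus $F=u$ saturates \eqref{eq:poincare} with $\varphi=0$ and $\Theta=3g$. Varying $F$ by compactly supported invariant functions gives $g^{i\bar j}\partial_i\partial_{\bar j}u=1-3u$. The left side equals $u(P-2)$, so
\begin{equation}
u(1+P)=1.\label{eq:unit}
\end{equation}

On the cone, $|z^{1/R}|^2=r^2u$, where $u$ is extended to be invariant under complexified dilatations. It follows that $|\partial z^{1/R}|^2=u(1+P)$ for any local branch of $z^{1/R}$. By \eqref{eq:unit} this norm is constant. Bochner's formula on the Ricci-flat cone then shows that $dz^{1/R}$ is parallel.

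The Riemann tensor of the cone is therefore annihilated by two real parallel vector fields. It is also annihilated by $r\partial_r$. These three vectors are independent on a dense set, because $\nabla(r\partial_r)$ is the identity. There the curvature is supported on a three-dimensional subspace, where a Ricci-flat curvature tensor vanishes. The cone is flat, so $X$ has constant curvature and equals $S^5/\Gamma$.

Conversely, let $X=S^5/\Gamma$. The transverse metric is locally Fubini-Study. Near $o$ we have $\psi=\log(1+|x|^2)$ plus a pluriharmonic function, in coordinates on which $\mathbb T$ acts linearly with positive charges. The pluriharmonic term is invariant and vanishes at $o$, so it is zero. Then \eqref{eq:unit} holds near $o$, and on all of $\Sigma$ by analyticity. Equation \eqref{eq:flux} becomes $(e^\tau-1)M'=2M$. Its solution with $M\sim\tau^2$ is $M=(1-e^{-\tau})^2$, and so $\theta\equiv1$.

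\end{document}
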